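\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\vphi{\varphi}
\def\ep{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\capa}{cap}

\title[Singular inequalities outside an arbitrary compact set]{Singular elliptic inequalities outside an arbitrary compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $-\Delta u\geq\vphi({\rm dist}(x,K))f(u)$ in $\RR^N\setminus K$, $N\geq3$, where $f$ is positive and decreasing and $\vphi$ is positive but need not be monotone. We give a necessary and sufficient condition for the existence of a positive solution, valid for every compact set $K$. For smooth $K$, Ghergu and Taliaferro found the condition $\int_0^\infty r\vphi(r)\,dr<\infty$. We prove that it is necessary whenever $K$ has positive capacity, and we determine all sets for which it is a criterion. It characterizes the existence of bounded solutions exactly when Hardy's inequality holds outside $K$. We also obtain explicit tests for Ahlfors regular sets of every dimension, and a countable set for which no integral test linear in $\vphi$ exists.
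\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the inequality
\begin{equation}\label{main}
-\Delta u\geq\vphi(\delta(x))f(u)\quad\mbox{in }\Omega:=\RR^N\setminus K,
\end{equation}
where $N\geq3$, $K$ is a nonempty compact set and $\delta(x)={\rm dist}(x,K)$. Nothing else is required of $K$. By a solution we always mean a positive $C^2$ solution. Our standing assumptions are:

\medskip
\noindent$(A1)\qquad$ $f\in C^1(0,\infty)$ is positive and decreasing;

\medskip
\noindent$(A2)\qquad$ $\vphi$ is positive and locally H\"older continuous on $(0,\infty)$.
\medskip

Integral conditions on the weight in singular problems appear in Taliaferro \cite{tal} for ordinary differential equations and in Lair and Shaker \cite{ls} for entire solutions. The work closest to ours is that of Ghergu and Taliaferro \cite{gt}. They take $\vphi$ nonincreasing, and $K$ with finitely many components, each a point or the closure of a $C^2$ domain. If $K$ is not finite, they prove \cite[Theorem 1.1]{gt} that \eqref{main} has a solution if and only if
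\begin{equation}\label{dini}
\int_0^\infty r\vphi(r)\,dr<\infty.
\end{equation}
If $K$ is finite, the condition at zero becomes $\int_0^1r^{N-1}\vphi(r)f(ar^{2-N})\,dr<\infty$ for some $a>0$ \cite[Theorem 1.4]{gt}.

For rough boundaries there are sufficient conditions for the Poisson equation. Ancona \cite{anc} constructed strong barriers under a capacity density condition. Under such a condition Hara \cite{hara1} treated data bounded by $h(\delta^\alpha)\delta^{-2}$, with $h$ a nondecreasing concave Dini function; see also \cite{hara2}. Seo \cite{seo} developed a weighted $L^p$ theory, $1<p<\infty$, assuming only Hardy's inequality. Our aim is to find conditions which are necessary as well as sufficient, with no regularity of $K$ and no monotonicity of $\vphi$.

Let $G$ be the Green function of $\Omega$, equal to zero between different components, and let $Gg(x)=\int_\Omega G(x,y)g(y)\,dy$. We write $\capa$ for Newtonian capacity and put
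$$
K_r=\{x\in\RR^N:\delta(x)\leq r\},\qquad \kappa(r)=\capa K_r .
$$
The first result decides solvability for all $K$, $\vphi$ and $f$.

\begin{theorem}\label{tdual}
Choose a point $x_D$ in each component $D$ of $\Omega$. Then \eqref{main} has a solution if and only if, for each $D$,
\begin{equation}\label{dual}
J(g):=\int_D\inf_{t>0}\big\{G(x_D,x)\vphi(\delta(x))f(t)+tg(x)\big\}\,dx<\infty
\end{equation}
for every measurable $g\geq0$ on $D$ such that $Gg\leq G(x_D,\cdot)$ in $D$. In this case \eqref{main} has a minimal solution $\tilde u$, for which equality holds in \eqref{main}.
\end{theorem}

This criterion is in the spirit of the one found by Baras and Pierre \cite{bp} for increasing convex nonlinearities. For $f(u)=u^{-p}$, $p>0$, condition \eqref{dual} reads
\begin{equation}\label{dualp}
\int_D\big(G(x_D,x)\vphi(\delta(x))\big)^{\frac1{1+p}}g(x)^{\frac p{1+p}}\,dx<\infty .
\end{equation}

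The next theorem gives an explicit necessary condition for every $K$, which contains both conditions of \cite{gt}. It also gives the exact range of validity of \eqref{dini}.

\begin{theorem}\label{tdini}
\begin{enumerate}
\item[(i)] If \eqref{main} has a solution, then for some $a>0$
\begin{equation}\label{nec}
\int_1^\infty r\vphi(r)\,dr<\infty,\qquad
\int_0^1r\vphi(r)\,\kappa(r)f\Big(\frac a{\kappa(r)}\Big)dr<\infty .
\end{equation}
In particular, \eqref{dini} is necessary whenever $\capa K>0$.
\item[(ii)] Solvability of \eqref{main} is equivalent to \eqref{dini} for all $f$ and $\vphi$ if and only if $\capa K>0$ and
\begin{equation}\label{layer}
G\one_{K_r}(x)=O(r^2)\quad\mbox{as }r\to0,\mbox{ for each }x\in\Omega .
\end{equation}
The same is true if only nonincreasing $\vphi$ are admitted.
\end{enumerate}
\end{theorem}

For bounded solutions the distinction between positive and zero capacity disappears, and the relevant class of sets is a classical one.

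\begin{theorem}\label{thardy}
Fix $f$. If \eqref{main} has a bounded solution, then \eqref{dini} holds. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{main} has a bounded solution for every $\vphi$ satisfying \eqref{dini};
\item[(b)] the same holds for every nonincreasing $\vphi$ satisfying \eqref{dini};
\item[(c)] there is $A$ such that $G\one_{K_r}\leq Ar^2$ in $\Omega$ for all $r>0$;
\item[(d)] there is $C_H$ such that
\begin{equation}\label{hardy}
\int_\Omega\frac{\phi^2}{\delta^2}\,dx\leq C_H\int_\Omega|\nabla\phi|^2\,dx\quad\mbox{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
\end{enumerate}
If \eqref{dini} and \eqref{hardy} hold, then $\tilde u$ is bounded and tends to zero at infinity and at every regular point of $\partial\Omega$. It extends continuously, with a positive value, to every point of $K$ near which $K$ has zero capacity.
\end{theorem}

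The last part extends \cite[Theorem 1.2]{gt}, except for the rate of decay at a $C^2$ boundary, which we do not address.

Call $K$ \emph{thick} if $\capa(K\cap\overline B(\xi,r))\geq cr^{N-2}$ for all $\xi\in K$ and $0<r\leq1$. Finite unions of closures of bounded Lipschitz domains are thick. Thick sets satisfy \eqref{hardy}. Indeed, Hardy's inequality holds in $B(0,R)\setminus K$ for large $R$ by \cite{anc,lew}, and a cutoff together with the classical inequality with weight $|x|^{-2}$ gives \eqref{hardy}.

Condition \eqref{layer} holds if $|K_r|=O(r^2)$. It is preserved by finite unions, because enlarging $K$ decreases $G$. Theorems \ref{tdini} and \ref{thardy} therefore give the following corollary, which already contains \cite[Theorem 1.1]{gt}.

\begin{corollary}\label{cthick}
Let $K=K'\cup K''$, where $K'$ is a nonempty thick compact set, and $K''$ is either empty or compact with $|K''_r|=O(r^2)$ as $r\to0$. Then \eqref{main} has a solution if and only if \eqref{dini} holds.
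\end{corollary}

Some restriction on $K''$ is needed even when it is a convergent sequence; see Remark \ref{rseq}.

We say that $K$ is \emph{Ahlfors $d$-regular} if it carries a measure $\lambda$ with $C^{-1}r^d\leq\lambda(B(\xi,r))\leq Cr^d$ for $\xi\in K$ and $0<r\leq1$. Finite sets ($d=0$), compact $d$-dimensional submanifolds and self-similar Cantor sets are examples.

\begin{theorem}\label{treg}
Let $K$ be Ahlfors $d$-regular, $0\leq d\leq N$. If $d>N-2$, then \eqref{main} has a solution if and only if \eqref{dini} holds. If $d\leq N-2$, it has a solution if and only if $\int_1^\infty r\vphi(r)\,dr<\infty$ and, for some $a>0$,
\begin{equation}\label{reg}
\int_0^1r^{N-1-d}\vphi(r)f(a\Phi(r))\,dr<\infty,\qquad
\Phi(r)=\begin{cases}r^{d+2-N}&\mbox{if }d<N-2,\\ \log(e/r)&\mbox{if }d=N-2.\end{cases}
\end{equation}
\end{theorem}

\begin{corollary}
Let $\alpha\in\RR$ and $p>0$. The inequality $-\Delta u\geq\delta^\alpha u^{-p}$ in $\Omega$ has no solution if $\capa K>0$. If $K$ is Ahlfors $d$-regular, it has a solution if and only if
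$$
-2-(1+p)(N-2-d)<\alpha<-2 .
$$
\end{corollary}

One might hope that every compact set has a test of the form \eqref{dini} or \eqref{reg}, with a suitable weight, so that the family of conditions \eqref{dual} could be avoided. This is false.

\begin{theorem}\label{tno}
There is a countable compact set $K$ with the following property. For $f(u)=u^{-p}$, $p>0$, there are no measurable functions $w_n:(0,1)\to[0,\infty]$, $n\geq1$, such that, for every nonincreasing $\vphi$ with $\int_1^\infty r\vphi(r)\,dr<\infty$, inequality \eqref{main} has a solution if and only if $\int_0^1\vphi w_n\,dr<\infty$ for some $n$.
\end{theorem}

Section 2 contains an existence lemma and two estimates for $\vphi(\delta)$. Sections 3--7 prove Theorems \ref{tdual}, \ref{tdini}, \ref{thardy}, \ref{treg} and \ref{tno}, in this order.

\section{Preliminary results}

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $c,C$ denote positive constants which may change from line to line. We set
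$$
S_r=\{r<\delta\leq2r\},\qquad I(r)=\int_r^{2r}t\vphi(t)\,dt,\qquad\theta(t)=\min\{1,(2-t)^+\}.
$$
We use the following facts from potential theory; see \cite{ag}.

\begin{enumerate}
\item[(P1)] If $v\geq0$ is superharmonic in $\Omega$ and $-\Delta v\geq g\geq0$, then $v\geq Gg$.
\item[(P2)] If $\nu,\nu'$ are measures on $\Omega$ with $G\nu\leq G\nu'$, then $\int v\,d\nu\leq\int v\,d\nu'$ for every superharmonic $v\geq0$. (This is the symmetry of $G$ when $v$ is a potential, and every $v$ is an increasing limit of potentials.)
\item[(P3)] The equilibrium measure $\mu_r$ of $K_r$ has mass $\kappa(r)$ and is carried by $\{\delta=r\}$. Since $K_r$ is a union of balls of radius $r$, the potential $U_r=\Gamma*\mu_r$ is continuous and equals $1$ on $K_r$. Hence $G\mu_r=U_r-\widehat R^K_1$, where $\widehat R_1^K$ is the capacitary potential of $K$. In particular, $G\mu_r\leq G\mu_1$ for $r\leq1$.
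\item[(P4)] $\kappa(r)\to\capa K$ as $r\to0$. If $\capa K=0$, then $|K|=0$, $\Omega$ is connected and $G(x,y)=\Gamma(x-y)$.
\end{enumerate}
Since $G(x,y)\leq\Gamma(x-y)$ and $K$ is bounded, for each $r_0>0$ we also have
\begin{equation}\label{large}
G\one_{K_r}\leq C(K,r_0)\,r^2\quad\mbox{for }r\geq r_0 .
\end{equation}

The first lemma uses the exhaustion argument of \cite[Section 4]{gt}.

\begin{lemma}\label{lex}
Let $D$ be a component of $\Omega$ and let $s$ be a positive superharmonic function in $D$. Suppose that $G[\vphi(\delta)f(s)]$ is finite at some point of $D$. Then \eqref{main} has a minimal solution $\tilde u$ in $D$. It satisfies \eqref{main} with equality, and $\tilde u\leq w:=s+G[\vphi(\delta)f(s)]$.
\end{lemma}

\begin{proof}
The function $w$ is superharmonic and $-\Delta w\geq\vphi(\delta)f(s)\geq\vphi(\delta)f(w)$ in distributions. Exhaust $D$ by smooth bounded domains $D_n\Subset D_{n+1}$. By \cite[Lemma 2.2]{gt} there is $u_n\in C^2(D_n)\cap C(\overline D_n)$, positive in $D_n$ and zero on $\partial D_n$, with $-\Delta u_n=\vphi(\delta)f(u_n)$.

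Let $v$ be a positive superharmonic function in $D_n$ with $-\Delta v\geq\vphi(\delta)f(v)$. Kato's inequality \cite{brp} gives
$$
\Delta(u_n-v)^+\geq\one_{\{u_n\geq v\}}\vphi(\delta)\big(f(v)-f(u_n)\big)\geq0 .
$$
As $(u_n-v)^+\leq u_n$ tends to zero on $\partial D_n$, we get $u_n\leq v$. Thus $u_n\leq u_{n+1}$, $u_n\leq w$, and $u_n$ lies below every solution. The sequence is bounded in $L^1_{loc}$ and, being increasing, has locally bounded Laplacians. By interior estimates it converges in $C^2_{loc}(D)$, and the limit is $\tilde u$.
\end{proof}

The next two lemmas show that only the averages $I(r)$ of $\vphi$ matter. They take the place of both the smoothness of $K$ and the monotonicity of $\vphi$.

\begin{lemma}\label{llow}
Let $u\in C^2(\Omega)$ be positive and superharmonic. Let $y\in\Omega$, $r=\delta(y)$, $m=\inf_{B(y,r/2)}u$ and $Z(y)=S_{r/4}\cap B(y,15r/16)$. Then
$$
\int_{Z(y)}\vphi(\delta)f(u)\,dx\geq c\,r^{N-2}f(Cm)\,I(r/4),
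$$
where $c$ and $C$ depend only on $N$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $B=B(y,15/16)$. The weak Harnack inequality gives $\int_Bu\leq Cm$. Testing $-\Delta u\geq0$ with $\eta^2/u$, where $\eta$ is a cutoff in $B(y,1)$, gives $\int_B|\nabla\log u|^2\leq C$. By the Cauchy--Schwarz inequality, $v=\sqrt u$ satisfies
\begin{equation}\label{sqrt}
\int_B(v+|\nabla v|)\,dx\leq C\sqrt m .
\end{equation}
Choose a unit vector $e$ with $y+e\in K$. For $z\perp e$ with $|z|<1/16$, the segment $\ell_z=\{y+z+te:0\leq t\leq7/8\}$ lies in $B$, and
$$
\max_{\ell_z}v\leq\int_{\ell_z}\Big(\frac87v+|\nabla v|\Big).
$$
By \eqref{sqrt} and Chebyshev's inequality, $u\leq Cm$ on $\ell_z$ for a set of $z$ of $(N-1)$-dimensional measure at least $c$.

The function $\delta$ is $1$-Lipschitz, exceeds $1/2$ at one end of $\ell_z$, and is less than $1/4$ at the other. Hence
$$
\int_{\ell_z\cap Z(y)}\vphi(\delta)\geq\int_{1/4}^{1/2}\vphi(t)\,dt\geq I(1/4).
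$$
Integration over the selected $z$ finishes the proof.
\end{proof}

The following upper bound is related to the Kneser--Stach\'o monotonicity for the areas of parallel surfaces \cite{sta}.

\begin{lemma}\label{lup}
There is $C=C(N)$ such that, for all $r>0$,
\begin{align}
G[\vphi(\delta)\one_{S_r}]&\leq C\,I(r)\big(1+r^{-2}G\one_{K_r}\big)\quad\mbox{in }\Omega,\label{up1}\\
\int_{S_r}\vphi(\delta)\,dx&\leq C\,I(r)\,r^{-2}|K_r| .\label{up2}
\end{align}
\end{lemma}

\begin{proof}
Let $q=\vphi\one_{(r,2r]}-b\one_{(r/2,r]}$, with $b$ chosen so that $\int_0^\infty t^{N-1}q(t)\,dt=0$. Then $0<b\leq Cr^{-2}I(r)$. Define $\psi$ by
$$
\psi(0)=0,\qquad\psi'(t)=t^{1-N}\int_t^\infty\tau^{N-1}q(\tau)\,d\tau .
$$
The function $\psi'$ is nonnegative, Lipschitz, and zero outside $[r/2,2r]$. Also $0\leq\psi\leq CI(r)$ and $-\psi''-(N-1)\psi'/t=q$.

Since $\delta^2-|x|^2$ is concave and $|\nabla\delta|=1$ a.e.\ in $\Omega$, we have $\Delta\delta\leq(N-1)/\delta$ in distributions in $\Omega$. Testing this with $\eta\psi'(\delta)$, where $0\leq\eta\in C_c^\infty(\Omega)$, we obtain
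\begin{equation}\label{psi}
\int_\Omega\nabla(\psi(\delta))\cdot\nabla\eta\,dx\geq\int_\Omega\big(\vphi(\delta)\one_{S_r}-b\one_{S_{r/2}}\big)\eta\,dx .
\end{equation}
Now (P1), applied to $\psi(\delta)+b\,G\one_{S_{r/2}}$, gives \eqref{up1}. Taking $\eta=1$ on $\{r/2\leq\delta\leq2r\}$ in \eqref{psi} gives \eqref{up2}.
\end{proof}

Summing \eqref{up1} over $r=2^k$, $k\geq0$, and using \eqref{large}, we find
\begin{equation}\label{tail}
G[\vphi(\delta)\one_{\{\delta>1\}}]\leq C(K)\int_1^\infty t\vphi(t)\,dt\quad\mbox{in }\Omega .
\end{equation}

\section{Proof of Theorem \ref{tdual}}

We work in one component $D$, and write $x_0=x_D$ and $\sigma=G(x_0,\cdot)\vphi(\delta)$. Call $g\geq0$ admissible if $Gg\leq G(x_0,\cdot)$.

Let $u$ be a solution and let $g$ be admissible. Taking $t=u(x)$ in \eqref{dual} and using (P1) and (P2), we get
$$
J(g)\leq\int_D\sigma f(u)\,dx+\int_Dug\,dx\leq2u(x_0).
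$$

Conversely, assume that $J(g)<\infty$ for all admissible $g$. The functional $J$ is nonnegative, nondecreasing and concave, so $J(\tau g)\geq\tau J(g)$ for $0\leq\tau\leq1$. If there were admissible $g_k$, $k\geq1$, with $J(g_k)\geq4^k$, then $g=\sum2^{-k}g_k$ would be admissible and $J(g)=\infty$. Hence $J\leq A$ on admissible functions, for some $A>0$. It follows that, for any $g\geq0$,
\begin{equation}\label{Jb}
J(g)\leq A+A\|g\|,\qquad\mbox{where }\|g\|=\sup_{y\in D\setminus\{x_0\}}\frac{Gg(y)}{G(x_0,y)} .
\end{equation}

Let $X$ be the set of superharmonic functions $s\geq0$ in $D$ with $s(x_0)\leq A$. It is convex, and it is compact in $L^1_{loc}(D)$ by \cite[Theorem 4.1.9]{hor}. Let $Y$ be the convex set of bounded measurable $g\geq0$ with compact support in $D$. Since $AG(\cdot,y)/G(x_0,y)\in X$ for $y\neq x_0$, we have
$$
A\|g\|\leq\max_{s\in X}\int_Dsg\,dx<\infty\quad\mbox{for }g\in Y .
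$$
Thus $F(s,g)=J(g)-\int_Dsg\,dx$ is real valued on $X\times Y$, and $\min_XF(\cdot,g)\leq A$ by \eqref{Jb}. It is continuous and affine in $s$, and concave in $g$. Under these hypotheses the minimax theorem \cite{fan} gives $\min_X\sup_YF=\sup_Y\min_XF$. So there is $s\in X$ with $F(s,g)\leq A$ for all $g\in Y$.

Put $w=2s+2$ and $g=\one_E\,\sigma f(w)/w$, where $E\subset D\setminus\{x_0\}$ is compact. Then $g\in Y$. Considering $t\leq w$ and $t>w$ separately, we see that a.e.\ on $E$
$$
\inf_{t>0}\{\sigma f(t)+tg\}\geq\sigma f(w),\qquad\mbox{while}\quad sg\leq\tfrac12\sigma f(w).
$$
Therefore $\frac12\int_E\sigma f(w)\,dx\leq A$. As $E$ is arbitrary, $G[\vphi(\delta)f(w)](x_0)\leq2A$, and Lemma \ref{lex} provides the minimal solution. \qed

\section{Proof of Theorem \ref{tdini}}

\subsection{The necessary conditions}

Let $u$ be a solution. Put $V=\vphi(\delta)f(u)$ and $M=\int u\,d\mu_1<\infty$. By (P1),
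\begin{equation}\label{mass}
\int_\Omega V\,G\mu_1\,dx=\int GV\,d\mu_1\leq M .
\end{equation}
Let $0<r\leq1$. By (P2) and (P3), $\int u\,d\mu_r\leq M$. So the set of $y$ with $\delta(y)=r$ and $u(y)\leq2M/\kappa(r)$ has $\mu_r$-measure at least $\kappa(r)/2$. For such $y$, comparison with the Green function of $B(y,r)$ gives $G(y,\cdot)\geq cr^{2-N}$ on $Z(y)$. By (P3) and Lemma \ref{llow},
\begin{align*}
\int_{S_{r/4}}V\,G\mu_1\,dx&\geq\int\!\!\int_{Z(y)}G(y,x)V(x)\,dx\,d\mu_r(y)
\geq c\,\kappa(r)f\Big(\frac{a}{\kappa(r)}\Big)I(r/4)\\
&\geq c\int_{r/4}^{r/2}t\vphi(t)\kappa(t)f\Big(\frac a{\kappa(t)}\Big)dt,
\end{align*}
where $a=2CM$. The last step uses that $\kappa$ is nondecreasing and $f$ is decreasing. Summing over $r=2^{-k}$ and using \eqref{mass}, we get the second condition in \eqref{nec}.

For the first condition, fix $x_1$ in the unbounded component of $\Omega$ with $U_1(x_1)\leq1/2$. For $r>\delta(x_1)$ let $y_r$ be a minimum point of $u$ on $\{\delta=r\}$. The minimum principle in $\{1<\delta<r\}$ gives $u\geq u(y_r)(1-U_1)$ there, so $u(y_r)\leq2u(x_1)$. The minimum principle outside a large ball gives $G(x_1,x)\geq c|x|^{2-N}$ for large $|x|$. Hence, for $k_0$ large, (P1) and Lemma \ref{llow} yield
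$$
u(x_1)\geq\sum_{k\geq k_0}\int_{Z(y_{2^k})}G(x_1,x)V(x)\,dx\geq c\,f(Cu(x_1))\sum_{k\geq k_0}I(2^{k-2}).
$$
This proves \eqref{nec}. If $\capa K>0$, then $\kappa(r)f(a/\kappa(r))$ is bounded away from zero, and \eqref{dini} follows.

\subsection{The range of validity of \eqref{dini}}

Suppose that $\capa K>0$ and \eqref{layer} holds. Then \eqref{dini} is necessary by (i). If \eqref{dini} holds, summing \eqref{up1} over $r=2^k$, $k\in\mathbb Z$, shows that $G[\vphi(\delta)]$ is finite in $\Omega$. Lemma \ref{lex} with $s=1$ then gives a solution.

Suppose next that \eqref{layer} fails at $x$. Choose $r_k\to0$ with $G\one_{K_{r_k}}(x)\geq4^kr_k^2$ and put
\begin{equation}\label{bad}
\vphi(r)=(1+r)^{-3}+\sum_{k\geq1}2^{-k}r_k^{-2}\theta(r/r_k).
\end{equation}
This function is nonincreasing and satisfies $(A2)$ and \eqref{dini}, but $G[\vphi(\delta)](x)=\infty$. By (P1) there is no solution for $f(u)=1+1/u$.

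Suppose finally that $\capa K=0$. Choose $1=r_0>r_1>\dots\to0$ with $\kappa(r_k)\leq2^{-k}$ for $k\geq1$. The function $s=1+\sum_{k\geq1}U_{r_k}$ is superharmonic, and $s\geq k+1$ on $K_{r_k}$. Take $\vphi(r)=r^{-3}$, and take $f$ satisfying $(A1)$ with $f(k)\leq r_k^3$ for $k\geq1$. Then $\vphi(\delta)f(s)\leq1$ on $K_1\setminus K$. By \eqref{large}, \eqref{tail} and Lemma \ref{lex} there is a solution, although \eqref{dini} fails. \qed

\begin{remark}\label{rseq}\rm
For any $f$ and any unbounded nonincreasing $\vphi$, there is no solution outside a suitable union of a ball and a convergent sequence. To see this, take disjoint balls $B_j\subset B(0,1)$ shrinking to the origin. Choose $\eta_j>0$ with $\vphi(\eta_j)f(j/|B_j|)|B_j|\geq1$, and finite $\eta_j$-dense sets $E_j\subset B_j$. Let $K$ consist of $0$, the sets $E_j$, and a closed ball disjoint from $B(0,2)$.

A solution $u$ would extend to a superharmonic function in $B(0,2)$, so both $u$ and $\vphi(\delta)f(u)$ would be integrable on $B(0,1)$. Then $u\leq j/|B_j|$ on at least half of $B_j$ for large $j$. This gives $\int_{B_j}\vphi(\delta)f(u)\,dx\geq1/2$ for all large $j$, a contradiction.
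\end{remark}

\section{Proof of Theorem \ref{thardy}}

\subsection{Necessity of \eqref{dini}}

Let $u\leq T$ be a solution. By (P1),
\begin{equation}\label{bdd}
G[\vphi(\delta)]\leq T/f(T)\quad\mbox{in }\Omega .
\end{equation}
In view of Theorem \ref{tdini}(i), we may assume $\capa K=0$ and need only consider the integral near zero. By (P4) and Fatou's lemma, $\Gamma*\vphi(\delta)$ is finite on $K$ as well.

Let $e_1$ be the first coordinate vector, let $\xi$ maximize $x\cdot e_1$ on $K$, and put $y_r=\xi+re_1$. Then $\delta(y_r)=r$ and $Z(y_r)\subset B(\xi,2r)$. Lemma \ref{llow}, applied to a constant function with $r=2^{-k}$, gives
$$
\infty>(\Gamma*\vphi(\delta))(\xi)\geq c\sum_{k\geq0}I(2^{-k-2}).
$$
Thus \eqref{dini} holds.

\subsection{Equivalence of (a), (b) and (c)}

Assume (c) and \eqref{dini}. By \eqref{up1} the series
\begin{equation}\label{series}
w:=G[\vphi(\delta)]=\sum_{k\in\mathbb Z}G[\vphi(\delta)\one_{S_{2^k}}]
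\end{equation}
converges uniformly in $\Omega$ and $w$ is bounded. Lemma \ref{lex} with constant $s$ gives
\begin{equation}\label{eps}
\tilde u\leq\ep+f(\ep)w\quad\mbox{for every }\ep>0 .
\end{equation}
So (c) implies (a), which trivially implies (b).

If (c) fails, there are $r_k$ with $\sup_\Omega G\one_{K_{r_k}}\geq4^kr_k^2$, and $r_k\to0$ by \eqref{large}. For the weight \eqref{bad} the function $G[\vphi(\delta)]$ is unbounded. By \eqref{bdd}, (b) fails.

\subsection{Proof that (c) implies (d)}

We use the IMS localization formula \cite{cfks} in the variable $\log\delta$. Fix an integer $L\geq96A$. Let $\phi$ be Lipschitz and supported in $\{2^k\leq\delta\leq2^{k+2L}\}$, and put
$$
\rho=\sum_{i=k+1}^{k+2L}4^{-i}\one_{K_{2^i}} .
$$
Then $\rho\geq\delta^{-2}/4$ on the support of $\phi$, and $G\rho\leq2AL$. With $v=\ep+G\rho$ we have
$$
\int\frac{\rho\phi^2}{v}=\int\nabla v\cdot\nabla\Big(\frac{\phi^2}v\Big)\leq\int|\nabla\phi|^2 .
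$$
Letting $\ep\to0$ gives $\int\phi^2\delta^{-2}\leq8AL\int|\nabla\phi|^2$.

Let $\chi(t)=\cos(\pi t/2)$ for $|t|\leq1$ and $\chi(t)=0$ otherwise, and put $\chi_j=\chi(L^{-1}\log_2\delta-j)$, $j\in\mathbb Z$. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\leq6L^{-2}\delta^{-2}$ a.e.\ in $\Omega$. For any $\phi\in C_c^\infty(\Omega)$ the preceding estimate applies to each $\chi_j\phi$, so
$$
\int\frac{\phi^2}{\delta^2}\leq8AL\sum_j\int|\nabla(\chi_j\phi)|^2\leq8AL\int|\nabla\phi|^2+\frac{48A}L\int\frac{\phi^2}{\delta^2}.
$$
Since $48A/L\leq1/2$, this proves \eqref{hardy}.

\subsection{Proof that (d) implies (c)}

Fix $x\in\Omega$ and a smooth bounded domain $D'\Subset\Omega$ containing $x$. Let $g$ be the Green function of $D'$ with pole $x$, extended by zero. Away from $x$ it is locally Lipschitz and subharmonic, and there $\Delta g=\omega$, the harmonic measure of $D'$ at $x$. Put
$$
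M(r)=r^{-2}\int_{K_r}g\,dy .
$$
We claim that there are $L\geq1$ and $C_0$, depending only on $N$ and $C_H$, such that
\begin{equation}\label{iter}
M(r)\leq\tfrac12M(6Lr)+C_0\quad\mbox{for all }r>0 .
\end{equation}
Since $g$ is integrable, $M(r)\to0$ as $r\to\infty$. Iteration of \eqref{iter} then gives $M\leq2C_0$, and (c) follows on letting $D'$ exhaust the component of $x$.

Both \eqref{hardy} and \eqref{iter} are invariant under dilations, so we may take $r=1$. Below, $C$ does not depend on $L$. Let $B=B(z,L)$ with $|z-x|>6L$, and write $tB=B(z,tL)$. Let $H$ be the harmonic function in $4B$ equal to $g$ on its boundary, and let $m=H(z)$. Then $g\leq H$ in $4B$, and
\begin{equation}\label{Hm}
cm\leq H\leq Cm\ \mbox{ in }2B,\qquad m\leq CL^{-N}\int_{5B}g,\qquad\int_{4B}(H-g)\leq CL^2\omega(4B).
\end{equation}
These follow, respectively, from Harnack's inequality, the monotonicity of spherical means of $g$, and the fact that $H-g$ is the Green potential of $\omega$ in $4B$.

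\smallskip
\noindent{\it Step 1: an $L^2$ estimate on $B\cap K_1$.} This step rests on the familiar stability of Hardy's inequality under small power weights (compare \cite{kz,seo}). Fix $0<\ep\leq1$ with $18C_H\ep^2\leq1$, and set
$$
\rho(y)=(2L-|y-z|)^+,\qquad\psi=\rho\,\max\Big\{1,\frac{\ep\rho}{\max\{\delta,1\}}\Big\}^\ep .
$$
Where $\ep\rho>\max\{\delta,1\}$ we have $|\nabla\psi|\leq3\ep\psi/\delta$. Elsewhere $|\nabla\psi|\leq1$ a.e. Since $g$ is subharmonic in $5B$,
$$
\int|\nabla(g\psi)|^2=\int g^2|\nabla\psi|^2+\int\nabla g\cdot\nabla(g\psi^2)\leq\int g^2|\nabla\psi|^2 .
$$
The function $g\psi$ is Lipschitz with compact support in $\Omega$, so \eqref{hardy} gives
$$
\int\frac{g^2\psi^2}{\delta^2}\leq9C_H\ep^2\int\frac{g^2\psi^2}{\delta^2}+C_H\int_{2B}g^2 .
$$
Hence the left side is at most $Cm^2L^N$. On $B\cap K_1\cap\Omega$ we have $\psi/\delta\geq L(\ep L)^\ep$, and therefore
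\begin{equation}\label{L2}
\int_{B\cap K_1}g^2\leq Cm^2L^{N-2-2\ep}.
\end{equation}

\noindent{\it Step 2: passage to $L^1$.} If $m>0$, then $g\leq g^2/H+(H-g)$ in $B$, because $0\leq g\leq H$. By \eqref{Hm} and \eqref{L2},
\begin{equation}\label{L1}
\int_{B\cap K_1}g\leq CL^{-2-2\ep}\int_{5B}g+CL^2\omega(4B).
\end{equation}
If $m=0$, then $g=0$ in $B$ and \eqref{L1} is trivial.

\smallskip
\noindent{\it Step 3: summation.} Cover $K_1$ by the balls $B=B(z,L)$, with $z$ in a maximal $L$-separated subset of $K_1$. The balls $5B$ lie in $K_{6L}$, and their overlap is bounded in terms of $N$. The balls $B$ with $|z-x|\leq6L$ lie in $B(x,7L)$, over which the integral of $g\leq\Gamma(x-\cdot)$ is at most $CL^2$. To the others we apply \eqref{L1}. As $\omega$ has total mass one, we obtain
$$
M(1)\leq CL^{-2\ep}M(6L)+CL^2 .
$$
Choosing $L$ large proves \eqref{iter}.

\subsection{Behavior of the minimal solution}

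Assume \eqref{dini} and \eqref{hardy}. Each term of \eqref{series} is the Green potential of a bounded function with compact support in $\Omega$. So it tends to zero at infinity and at the regular points of $\partial\Omega$. By uniform convergence the same holds for $w$, and by \eqref{eps} for $\tilde u$.

Now let $B$ be a ball with $\capa(K\cap2B)=0$. Then $\tilde u$ extends to a positive superharmonic function in $2B$, so $\tilde u\geq c>0$ in $B\setminus K$. Thus the series
$$
v=\sum_{k\in\mathbb Z}G[\vphi(\delta)f(\tilde u)\one_{B\cap S_{2^k}}]
$$
converges uniformly. Its $k$th term is bounded, continuous in $\Omega$ and harmonic in $\{0<\delta<2^k\}$. Since polar sets are removable for bounded harmonic functions, each term extends continuously to $B$, and so does $v$. The same holds for $\tilde u-v$, which is bounded and harmonic in $B\setminus K$. This finishes the proof. \qed

\section{Proof of Theorem \ref{treg}}

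Note that $\lambda(B(x,r))\leq Cr^d$ for all $x\in\RR^N$ and $r>0$. If $d>N-2$, $\xi\in K$ and $r\leq1$, the restriction of $\lambda$ to $B(\xi,r)$ has mass at least $cr^d$ and Newtonian potential at most $Cr^{d+2-N}$. So $K$ is thick, and Corollary \ref{cthick} applies.

Let $d\leq N-2$ and $0<r\leq1/2$. Integrating the bounds for $\lambda(B(x,t))$ against $t^{1-N}dt$, we find
\begin{equation}\label{pot}
\Gamma*\lambda\geq c\,\Phi(r)\ \mbox{ on }K_{2r},\qquad\int\max\{r,|x-z|\}^{2-N}d\lambda(z)\leq C\Phi(r)\ \mbox{ for }x\in\RR^N.
\end{equation}
In particular $\Gamma*\lambda=\infty$ on $K$, so $\capa K=0$. Also $\one_{K_{2r}}(x)\leq Cr^{-d}\lambda(B(x,3r))$. By Fubini's theorem and \eqref{pot} this gives, for $\xi\in K$ and $L\geq1$,
\begin{equation}\label{vol}
|K_{2r}|\leq Cr^{N-d},\qquad|K_{2r}\cap B(\xi,Lr)|\leq CL^dr^N,\qquad\Gamma*\one_{K_{2r}}\leq Cr^{N-d}\Phi(r).
\end{equation}

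\subsection{Sufficiency}

Let $s=1+A\,\Gamma*\lambda$, with $A$ so large that $s\geq a\Phi(r)$ on $S_r$ for all $r\leq1/2$. By \eqref{up2} and \eqref{vol},
$$
\int_{S_r}\vphi(\delta)f(s)\,dx\leq Cr^{N-2-d}I(r)f(a\Phi(r))\leq C\int_r^{2r}t^{N-1-d}\vphi(t)f(a\Phi(t))\,dt .
$$
So $\vphi(\delta)f(s)$ is integrable on $K_1$. Together with \eqref{tail}, this shows that $G[\vphi(\delta)f(s)]$ is finite outside $K_1$, and Lemma \ref{lex} applies.

\subsection{Necessity}

Let $u$ be a solution. The condition at infinity is part of Theorem \ref{tdini}(i). Here $G\mu_1=U_1$, so \eqref{mass} shows that $\vphi(\delta)f(u)$ is integrable on $K_1$. By \eqref{vol} and the maximum principle outside $K_1$, we have $\Gamma*\one_{K_{2r}}\leq Cr^{N-d}\Phi(r)U_1$. Hence, by (P2),
\begin{equation}\label{mean}
\int_{K_{2r}}u\,dx\leq Cr^{N-d}\Phi(r).
\end{equation}

Since $d<N$, \eqref{vol} allows us to fix $L\geq1$ so that no ball $B(\xi,Lr)$, $\xi\in K$, is contained in $K_{2r}$. Each such ball then contains a point at which $\delta=r$. A maximal $4Lr$-separated subset of $K$ has at least $cr^{-d}$ points. So there are at least $cr^{-d}$ points $y_i$ with $\delta(y_i)=r$ for which the balls $B(y_i,r)\subset K_{2r}$ are disjoint.

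By \eqref{mean}, $\inf_{B(y_i,r/2)}u\leq C\Phi(r)$ for at least half of these points. Lemma \ref{llow} now gives, with $a$ independent of $r$,
$$
\int_{S_{r/4}}\vphi(\delta)f(u)\,dx\geq cr^{N-2-d}f(a\Phi(r))I(r/4)\geq c\int_{r/4}^{r/2}t^{N-1-d}\vphi(t)f(a\Phi(t))\,dt .
$$
Summation over $r=2^{-k}$ yields \eqref{reg}. \qed

\section{Proof of Theorem \ref{tno}}

Let $\rho_1=1$, $r_j=8^{-j}\rho_j$ and $\rho_{j+1}=r_j/2$. Define
$$
E_j=\{(1+i2^{-j})\rho_je_1:i=0,\dots,2^j-1\},\qquad K=\{0\}\cup\bigcup_{j\geq1}E_j .
$$
This set is countable and compact, so $G(x,y)=\Gamma(x-y)$. For a sequence $\ep_j\geq0$ put
$$
\vphi(r)=(1+r)^{-3}+\sum_{j\geq1}\ep_jA_j\theta(r/r_j),\qquad A_j=2^{-j(1+p)}r_j^{-N-p(N-2)} .
$$
This weight is nonincreasing and satisfies $(A2)$ and $\int_1^\infty r\vphi(r)\,dr<\infty$. The first two steps show that \eqref{main} has a solution if and only if
\begin{equation}\label{lq}
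\sum_j\ep_j^{1/(1+p)}<\infty .
\end{equation}

\noindent{\it Step 1: \eqref{lq} is sufficient.} The set $F_j=\{0\}\cup E_1\cup\dots\cup E_j$ has fewer than $2^{j+1}$ points, and $E_i\subset B(0,r_j)$ for $i>j$. So $K_{2r_j}$ lies within distance $3r_j$ of $F_j$. By \eqref{lq}, the function
$$
s(x)=1+\sum_j\ep_j^{1/(1+p)}2^{-j}\sum_{e\in F_j}|x-e|^{2-N}
$$
is superharmonic. On $K_{2r_j}$ it is at least $c\,\ep_j^{1/(1+p)}2^{-j}r_j^{2-N}$, and $|K_{2r_j}|\leq C2^jr_j^N$. Therefore
$$
\ep_jA_j\int_{K_{2r_j}}s^{-p}\,dx\leq C\ep_j^{1/(1+p)} .
$$
Thus $\vphi(\delta)s^{-p}$ is integrable on $K_1$, and \eqref{tail} and Lemma \ref{lex} give a solution.

\smallskip
\noindent{\it Step 2: \eqref{lq} is necessary.} Let
$$
g=\sum_j\sum_{e\in E_j}r_j^{-2}\one_{B(e,r_j)} .
$$
The larger balls $B(e,2^{-j-1}\rho_j)$, $e\in E_j$, $j\geq1$, are pairwise disjoint. The Newtonian potential of $r_j^{-2}\one_{B(e,r_j)}$ is at most $C$ everywhere, and at most $C4^{-j}$ outside the corresponding larger ball. Hence $\Gamma*g\leq C+C\sum_j2^j4^{-j}$ is bounded.

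As $g$ is supported in $\overline B(0,2)$, it follows that $\Gamma*g\leq C\,\Gamma(\cdot-x_0)$ for $x_0=3e_1$. A small multiple of $g$ is therefore admissible in Theorem \ref{tdual}. If there is a solution, \eqref{dualp} gives
$$
\infty>\sum_j(\ep_jA_j)^{\frac1{1+p}}\,r_j^{-\frac{2p}{1+p}}\,2^jr_j^N=\sum_j\ep_j^{1/(1+p)} .
$$

\noindent{\it Step 3: conclusion.} Suppose that functions $w_n$ as in the theorem exist. We may discard those with $\int_0^1w_n\,dr=\infty$, since none of our weights passes the corresponding test. For the remaining $n$ the test reads
$$
\sum_j\ep_jb_{nj}<\infty,\qquad\mbox{where }b_{nj}=A_j\int_0^1\theta(r/r_j)w_n(r)\,dr .
$$
If $b_{nj}$ were bounded along a subsequence $j_k$, then the sequence $\ep_{j_k}=k^{-1-p}$, with all other terms zero, would pass the $n$th test and violate \eqref{lq}. Hence $b_{nj}\to\infty$ as $j\to\infty$, for each $n$.

Choose $j_1<j_2<\dots$ with $b_{nj_k}\geq2^k$ for $n\leq k$. The sequence $\ep_{j_k}=2^{-k}$, with all other terms zero, satisfies \eqref{lq} and fails every test. This contradiction proves the theorem. \qed

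\end{document}
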